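# Causality and optimal self-completion in renormalized gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massless gauge theory is self-complete if nonperturbative terms in its beta function remove the Landau pole. We determine how small these terms can be when the two-point function has a positive spectral representation. The perturbative input may be any loop order or a Borel sum. In QED, the correction cannot decay like $\exp(-KQ_*/Q)$ with $K>4e^{-\gamma_E}(1+\mathcal O(\alpha_c^2))$. Here $\alpha_c$ is the fixed-point coupling, and $Q_*$ is the momentum at which the perturbative coupling reaches it. The constant is optimal. At one loop, the bound is exact and has a unique extremal flow. If the completion is a one-parameter transseries in $e^{-2q/(|\beta_1|\alpha)}$ that can set in at arbitrarily weak coupling, we prove that $q\le1$. The renormalon value $q=1$, so far fixed by matching, is the only one that preserves the leading absorptive part. Every $q\in(0,1]$ is realized, at any loop order, by an explicit flow with positive spectral measure and a fixed point.

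## 1 Introduction

Perturbation theory in four-dimensional gauge theories has two familiar defects. The running coupling meets a Landau pole, and the renormalons obstruct Borel summation. Both point to terms that are exponentially small in the coupling. It has long been known that such terms can remove the pole, either through a dispersion relation [1–3] or as flat contributions to the beta function [4].

Maiezza and Vasquez [5], building on Refs. [6, 7], proposed that the two defects cure each other. They argue that a renormalization group flow valid at all energies needs a nonperturbative completion. They describe it by a non-linear ordinary differential equation (ODE), identify it with the resummed renormalons, and obtain a fixed point in one-loop QED. Their argument gives no bound on the size of the completion. The exponent of the transseries, which locates the renormalons, is fixed by matching to the Landau scale, there and in later work [8]. Analyticity and positivity of the completed two-point function are not examined.

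Other work shows that the size is not obvious. Cvetič and Valenzuela [9] constructed analytic QCD couplings that differ from the $N$-loop coupling by terms of order $e^{-\nu Q/\Lambda}$, which are smaller than any renormalon contribution. They noted that their ansatz admits no higher power of $Q$ in the exponent, and they did not impose positivity. It is also known that Landau poles and renormalons need not occur together [10–12].

The purpose of this article is to find what the absence of a Landau pole does imply. Our one physical assumption is the Källén–Lehmann representation, which was used in Ref. [13] to bound the beta function itself. We prove three results.

1. Every completion obeys a lower bound with an optimal constant, at any loop order.
2. For completions governed by an ODE of the type used in Ref. [5], with a transseries constant that can be arbitrarily large, the first exponent cannot lie beyond the first renormalon.
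3. Explicit completions exist for any perturbative input, and they show that both bounds are sharp.

To our knowledge, the two bounds and their sharpness are new. The one-loop extremal function is not new. It is Migdal's meromorphic correlator [14], which is also the hard-wall correlator of holographic QCD [15, 16]. Our method is close in spirit to the local Borg–Marchenko theorem [17], in which exponentially close Weyl functions are shown to share part of their data.

In Sec. 2, we set up the problem and prove the lower bound. Sec. 3 treats the non-linear equation. In Sec. 4, we construct the completions and specialize to QED. Sec. 5 contains the discussion, and Apps. A and B collect technical details.

## 2 Two-point function and spectral positivity

Let $\Pi$ be the scalar part of the transverse, one-particle-irreducible two-point function at Euclidean momentum $Q$. In massless QED, the Ward identity makes the invariant charge $\alpha(Q^2)=\alpha_\mu/\Pi$ independent of the renormalization point $\mu$. It obeys

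$$Q\,\frac{d\alpha}{dQ}=\beta(\alpha)=\beta_1\alpha^2+\beta_2\alpha^3+\dots\tag{1}$$

To include asymptotically free effective charges, we put $s=\operatorname{sign}\beta_1$ and define

$$x=\frac{2s}{\beta_1\alpha},\qquad t=s\ln\frac{\Lambda^2}{Q^2},\qquad c=\frac{2s\beta_2}{\beta_1^2}.\tag{2}$$

Weak coupling is then always at $t\to+\infty$. The flow $x=X(t)$ satisfies

$$X'=B(X),\qquad B(x)=\frac{\beta(\alpha)}{\beta_1\alpha^2}=1+\frac cx+\dots\tag{3}$$

*Definition 1.* A flow with $X(+\infty)=\infty$ is *causal* if $X$ is holomorphic for $|\operatorname{Im}t|<\pi$, positive for real $t$, and satisfies $\operatorname{Im}X\ge0$ for $0<\operatorname{Im}t<\pi$.

By the representation theorem for complete Bernstein functions (Ref. [18], Theorem 6.2), these three properties hold if and only if

$$F(z):=X(\ln z)=x_*+mz+\int_{(0,\infty)}\frac{z}{z+k^2}\,d\nu(k).\tag{4}$$

Here $x_*,m\ge0$, and $\nu$ is a positive measure with $\int d\nu/(1+k^2)<\infty$.

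In QED, the same theorem applied to $\alpha(Q^2)$ shows that causality is equivalent to the Källén–Lehmann representation of the photon propagator $\alpha(Q^2)/Q^2$, with a positive measure and possibly a non-negative constant term. For $s=-1$, it is equivalent to such a representation for $\alpha(Q^2)$ itself. In that case it is an assumption on the chosen effective charge.

Eq. (4) gives $0<X'\le X-x_*$. A causal flow therefore defines a beta function $B$ on $(x_*,\infty)$ that vanishes at $x_*$. The critical coupling is $\alpha_c=2s/(\beta_1x_*)$, and it may be infinite.

### 2.1 The size of the nonperturbative completion

*Definition 2.* A *perturbative input* is a function $B_0$ that is holomorphic in a sector $|x|>x_0$, $|\arg x|<\theta_0$, is real for real $x$, and satisfies $B_0=1+c/x+\mathcal O(x^{-2})$ in the sector.

Any finite loop order is an input. So is a real Borel sum of the full series, whenever it exists with the usual sectorial asymptotics. Let

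$$t_0(x)=\int^x\frac{dy}{B_0(y)}=x-c\ln x+\mathcal O(1/x),\tag{5}$$

and let $X_0$, the perturbative flow, be the inverse of $t_0$. For every $H>0$ there is a half-strip $\operatorname{Re}t\ge t_H$, $|\operatorname{Im}t|\le H$, on which $X_0$ is holomorphic and

$$|X_0'-1|\le\tfrac12,\qquad X_0''=\mathcal O(|t|^{-2})\tag{6}$$

(see App. A). We say that $B_0$ has a *Landau singularity* if $X_0$ does not continue to a causal flow. An example is any polynomial in $1/x$ with no positive zero, since $X_0$ then reaches zero at finite $t$.

*Definition 3.* A *completion* of $B_0$ is a causal flow for which

$$R(x):=B(x)-B_0(x)\tag{7}$$

vanishes faster than every power of $1/x$ as $x\to+\infty$.

In Ref. [5], the nonperturbative function is introduced as an additive term in $\Pi$. We attach it to the beta function of the invariant charge, which does not depend on the scheme used for $\alpha_\mu$.

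The derivative of $t_0(X(t))-t$ is $R(X)/B_0(X)$, which is integrable at infinity. We choose $\Lambda$ so that

$$t_0(X(t))-t=-\int_t^\infty\frac{R(X(t'))}{B_0(X(t'))}\,dt'.\tag{8}$$

In particular, $F(z)\sim\ln z$, so $m=0$ in Eq. (4). We measure the smallness of a completion by

$$\kappa=\liminf_{x\to\infty}\;e^{-t_0(x)/2}\,\ln\frac1{|R(x)|}\;\in[0,\infty].\tag{9}$$

Thus, for any $K>\kappa$, one has $|R(x)|\ge\exp(-Ke^{t_0(x)/2})$ along a sequence $x\to\infty$.

*Proposition 1.*

(i) If $B_0$ has a Landau singularity, all its completions satisfy $\kappa\le\kappa_{\max}$, with a finite $\kappa_{\max}$ that depends only on $B_0$.

(ii) For every input there are constants $A$ and $x_1$ such that every completion with $x_*\ge x_1$ satisfies

$$\kappa\le4e^{-\gamma_E}\,e^{-t_0(x_*)/2}\left(1+\frac{A}{x_*^2}\right),\tag{10}$$

where $\gamma_E$ is Euler's constant.

(iii) At one loop, where $B_0=1$, the bound $\kappa\le4e^{-\gamma_E}e^{-x_*/2}$ holds for every $x_*\ge0$. Equality holds if and only if

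$$X(t)=t+2\,\frac{K_0(ae^{t/2})}{I_0(ae^{t/2})},\qquad a=2e^{-\gamma_E}e^{-x_*/2},\tag{11}$$

where $I_0$ and $K_0$ are modified Bessel functions.

If $Q_*$ is the momentum at which $X_0=x_*$, then $e^{-t_0(x_*)/2}e^{t/2}=(Q_*/Q)^s$. This turns Eq. (10) into the statement in the abstract. In Sec. 4 we show that the constant $4e^{-\gamma_E}\approx2.246$ cannot be lowered for any input.

### 2.2 A sum rule and the proof of the bound

The proof rests on one observation: if $R$ is very small, perturbation theory computes certain averages of $\nu$ exactly. Put $z=\zeta^2$ and fix $\zeta_0\ge1$ with $2\ln\zeta_0\ge t_\pi$.

*Lemma 1.* Consider a completion and a finite $K$ with $0<K\le\kappa$. Let $h$ be even and entire, with $|h(\zeta)|\le\text{const}\,(1+|\zeta|)^{-j}e^{K|\operatorname{Re}\zeta|}$. If $j=5$, then

$$x_*h(0)+\int h(ik)\,d\nu(k)=\frac1{\pi i}\int_{\zeta_0-i\infty}^{\zeta_0+i\infty}h(\zeta)\,X_0(2\ln\zeta)\,\frac{d\zeta}\zeta .\tag{12}$$

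If $j=1$ and $h(ik)\ge0$ for real $k$, the left-hand side is at most the right-hand side.

*Proof.* For $\operatorname{Re}\zeta\ge1$ we have $|\zeta^2+k^2|=|\zeta+ik||\zeta-ik|\ge1$. Hence

$$\frac{1+k^2}{|\zeta^2+k^2|}\le1+\frac{|1-\zeta^2|}{|\zeta^2+k^2|}\le3|\zeta|^2.\tag{13}$$

Let $D(\zeta)=F(\zeta^2)-X_0(2\ln\zeta)$. By Eqs. (4), (6) and (13), $|D|\le M|\zeta|^4$ for $\operatorname{Re}\zeta\ge\zeta_0$. Here $M=3F(1)+M_0$, and $M_0$ depends only on $B_0$.

Suppose first that $K<\kappa$. Eqs. (8) and (9) give $D=\mathcal O(e^{-K\zeta})$ on the real axis. The function $\zeta^{-4}e^{K(\zeta-\zeta_0)}D(\zeta)$ is therefore bounded on the real half-line. It is also of exponential type, and bounded by $M$ on $\operatorname{Re}\zeta=\zeta_0$. The Phragmén–Lindelöf theorem shows that it is bounded in each of the two quadrants. A second application, to the half-plane, gives

$$|D(\zeta)|\le M|\zeta|^4\,e^{-K(\operatorname{Re}\zeta-\zeta_0)},\qquad\operatorname{Re}\zeta\ge\zeta_0.\tag{14}$$

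Since $M$ does not depend on $K$, this extends to $K=\kappa$ when $\kappa$ is finite.

Let $j=5$. Then $hD/\zeta=\mathcal O(|\zeta|^{-2})$ in the half-plane, so its integral along $\operatorname{Re}\zeta=\zeta_0$ vanishes. We may thus replace $X_0(2\ln\zeta)$ by $F(\zeta^2)$ in Eq. (12). Insert Eq. (4) and exchange the integrals, as Eq. (13) allows. It remains to use

$$\frac1{\pi i}\int_{\zeta_0-i\infty}^{\zeta_0+i\infty}\frac{h(\zeta)\,\zeta\,d\zeta}{\zeta^2+k^2}=h(ik),\qquad k\ge0.$$

This holds because the integrand is odd, so the integral is half the one around the strip $|\operatorname{Re}\zeta|<\zeta_0$.

For $j=1$, apply Eq. (12) to

$$h\big((1-\epsilon)\zeta\big)\left(\frac{\sinh(\epsilon K\zeta/4)}{\epsilon K\zeta/4}\right)^4$$

and let $\epsilon\to0$. Fatou's lemma applies on the left and dominated convergence on the right. ∎

*Proof of Proposition 1(i).* Suppose that there are completions $F_n$ with $\kappa_n\to\infty$, where $\kappa_n=\infty$ is allowed. Use Lemma 1 with $K=1$ and $h=(\sinh\zeta-\zeta)/\zeta^3$. The function $h(ik)=(k-\sin k)/k^3$ is bounded below by a positive multiple of $1/(1+k^2)$. Hence the numbers $F_n(1)$ are bounded.

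By Eq. (4) and Montel's theorem, a subsequence of the $F_n$ converges on the cut plane. The constants $M$ in Eq. (14) are bounded as well, so the limit equals $X_0(\ln z)$ for $z>\zeta_0^2$. The limit is then a causal continuation of $X_0$, contrary to the hypothesis. ∎

*Proof of Proposition 1(iii).* Take $0<2a\le\kappa$ and $h(\zeta)=I_0(a\zeta)^2$, for which $j=1$ and $h(ik)=J_0(ak)^2$. Write

$$a=2e^{-\gamma_E}e^{-T/2},\qquad w=a\zeta,\qquad\ell(w)=2\ln w-\ln4+2\gamma_E,$$

so that $2\ln\zeta=T+\ell(w)$. Move the contour to $\operatorname{Re}w=1$. This is allowed for every $T$ at one loop, and for large $T$ in general. Lemma 1 becomes

$$x_*+\int J_0(ak)^2d\nu(k)\le\frac1{\pi i}\int_{1-i\infty}^{1+i\infty}I_0(w)^2\,X_0\big(T+\ell(w)\big)\frac{dw}w .\tag{15}$$

In App. B we show that

$$\frac1{\pi i}\int_{1-i\infty}^{1+i\infty}I_0(w)^2\frac{dw}w=1,\qquad\int_{1-i\infty}^{1+i\infty}I_0(w)^2\,\ell(w)\frac{dw}w=0.\tag{16}$$

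At one loop $X_0(t)=t$, so the right-hand side of Eq. (15) is $T$. Thus $x_*\le T$ whenever $2a\le\kappa$, which is the stated bound.

If equality holds, take $2a=\kappa$. Eq. (15) forces $\nu$ to be supported on the zeros $k_n$ of $J_0(ak)$. Now apply Eq. (12) to $h=I_0(a\zeta)^2/(\zeta^2+k_n^2)^2$. The zeros are simple, so $h(ik)$ vanishes at all of them except $k_n$, and each mass $\nu(\{k_n\})$ is determined. Hence there is at most one extremal flow for each $x_*$.

By App. B, the flow (11) is causal, has fixed point $x_*$, and satisfies $R=-I_0(ae^{t/2})^{-2}$. It therefore has $\kappa=2a$ and is extremal. ∎

*Proof of Proposition 1(ii).* On the contour of Eq. (15), $\operatorname{Re}\ell>-1$ and $|\operatorname{Im}\ell|<\pi$. By Eq. (6), uniformly on this contour,

$$X_0(T+\ell)=X_0(T)+X_0'(T)\,\ell+\mathcal O(|\ell|^2/T^2).$$

The weight $I_0(w)^2/w$ is $\mathcal O(|w|^{-2})$, so the error term is integrable. Eqs. (15) and (16) give

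$$x_*\le X_0(T)+A_1/T^2\tag{17}$$

for all large $T$ with $2a\le\kappa$, where $A_1>0$ depends only on $B_0$.

Choose $T=t_0(x_*)-4A_1/x_*^2$. Since $X_0'\ge1/2$, we have $X_0(T)\le x_*-2A_1/x_*^2$. Since also $T/x_*\to1$, Eq. (17) fails for large $x_*$. Therefore $\kappa<2a$ for this $T$, which gives Eq. (10). ∎

## 3 The non-linear equation and the first renormalon

Proposition 1 assumes nothing about the form of $R$. The hypothesis of Ref. [5] is much stronger: the renormalization group functions depend regularly on $1/x$ and on a single nonperturbative variable. We call this variable $r$ and state the hypothesis for the invariant charge:

$$\frac{dx}{dt}=b(1/x,r),\qquad\frac{dr}{dt}=f(1/x,r).\tag{18}$$

We make two assumptions.

- The real functions $b(u,r)$ and $f(u,r)$ are continuous for small $u\ge0$ and small $|r|$.
- At $u=0$ they are holomorphic in $r$, with $b(0,r)=1+b_1r+\dots$ and $f(0,r)=-qr+\dots$, where $b_1\ne0$ and $q>0$.

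When $b$ and $f$ can also be expanded in $u$, their ratio gives an ODE of the type studied in Ref. [5],

$$r'(x)=-q\,r+k_1\frac rx+\dots,\tag{19}$$

where the dots include inhomogeneous and non-linear terms. Our $q$ is called $qs$ there, and it is set equal to one by matching to the Landau scale. That scale alone cannot fix $q$, because every power of $\Lambda$ is renormalization group invariant.

The nonperturbative part of a solution is $Cx^{k_1}e^{-qx}+\dots$. It reaches a given small value $r_*$ at $x\simeq q^{-1}\ln|C|$. Large $|C|$ therefore means that the completion sets in at weak coupling, where the expansion in $1/x$ is under control.

*Proposition 2.* Fix a sufficiently small $r_*\ne0$. Suppose that, for a sequence $x_n\to\infty$, Eq. (18) has solutions starting at $(x_n,r_*)$ whose first components are restrictions of causal flows $X_n$. Then

$$q\le1.\tag{20}$$

Moreover, define $t_n$ by $X_n(t_n)=x_n$. The limit $Y(t)=\lim_n\,[X_n(t_n+t)-x_n]$ exists for $|\operatorname{Im}t|<\pi$. Its absorptive part $\pi^{-1}\operatorname{Im}Y(t+i\pi)$ equals the perturbative value $1$ for all large $t$ if and only if $q=1$.

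*Proof.* Let $Y_n(t)=X_n(t_n+t)-x_n$ and $z=e^t$. Subtracting Eq. (4) at $t_n$, and putting $\lambda=1/(1+k^2e^{-t_n})$, gives

$$Y_n(t)=\int_{[0,1]}\frac{z-1}{\lambda z+1-\lambda}\,d\mu_n(\lambda).\tag{21}$$

The measure $\mu_n$ is positive, and its mass $Y_n'(0)=b(1/x_n,r_*)$ is bounded. A subsequence therefore converges weakly, and along it $Y_n$ tends to a function $Y$ of the same form. For $|\arg z|\le\theta<\pi$ one has $|\lambda z+1-\lambda|\ge\cos(\theta/2)\min(1,|z|)$. Hence

$$|Y(t)|\le A_\theta\,e^{|\operatorname{Re}t|},\qquad|\operatorname{Im}t|\le\theta<\pi.\tag{22}$$

Next we identify $Y$. On a short interval $0\le t\le\delta$, the shifted solutions of Eq. (18) have bounded derivatives, and $1/X_n\to0$. By the Arzelà–Ascoli theorem, the limit solves

$$Y'=b(0,r),\qquad r'=f(0,r),\qquad Y(0)=0,\quad r(0)=r_*.$$

This problem has a unique solution, so the whole sequence $Y_n$ converges.

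A holomorphic vector field in one variable can be linearized near a simple zero. For small $r_*$, the solution $r$ is thus a holomorphic function of $\xi=e^{-qt}$ on $|\xi|\le1$, with a simple zero at $\xi=0$. Integrating the first equation gives

$$Y(t)=t+G(e^{-qt}),\qquad G(\xi)=\sum_{n\ge0}G_n\xi^n,\qquad G_1\ne0.\tag{23}$$

By analytic continuation, this holds throughout the part of the strip with $\operatorname{Re}t>0$.

Suppose that $q>1$. The strip $|\operatorname{Im}t|<\pi$ is then wider than the period $2\pi/q$. By the identity theorem, $Y(t)-t$ has period $2\pi i/q$ wherever both points lie in the strip. Thus $G$ extends to an entire function. Eq. (22) with $\theta=\pi/q$ gives $G(\xi)=\mathcal O(|\xi|^{1/q})$ at infinity. Since $1/q<1$, Liouville's theorem makes $G$ constant. This contradicts $G_1\ne0$ and proves Eq. (20).

Finally, for $t>0$, Eq. (23) gives

$$\frac1\pi\operatorname{Im}Y(t+i\pi)=1-\frac1\pi\sum_{n\ge1}G_n\sin(\pi nq)\,e^{-nqt}.\tag{24}$$

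The sum vanishes for $q=1$. For $0<q<1$, its first term does not. ∎

**Remarks on the exponent.** For holomorphic $b$ and $f$, the Borel singularities of the formal solution of Eq. (19), if there are any, lie at multiples of $q$ [19]. Proposition 2 thus characterizes the renormalon spacing in two ways. It is the widest spacing compatible with causality, and it is the only one that leaves the leading absorptive part unchanged.

The limit (23) is the leading transasymptotic approximation of Ref. [20]. A related mechanism at the other end of the flow was noticed in Ref. [21]: for the beta functions studied there, an integer slope $n\ge2$ at the fixed point produces poles at $\operatorname{Im}t=\pm\pi/n$.

## 4 Self-complete QED at any loop order

We now show that both bounds are sharp. The idea is to evaluate the perturbative flow at a modified scale that never enters the strong-coupling region. This refines the familiar replacement $Q^2\to Q^2+m^2$ [22], which does enter that region at timelike momenta.

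Call $Y$ a *profile* if it has the following properties.

- It is holomorphic for $|\operatorname{Im}t|<\pi$ and real for real $t$, with $\operatorname{Im}Y\ge0$ for $\operatorname{Im}t>0$.
- On the whole strip, $\operatorname{Re}Y$ is bounded below and $\operatorname{Im}Y$ is bounded.
- Both $Y-t$ and $Y'-1$ vanish at least exponentially as $t\to+\infty$.

*Lemma 2.* For any input $B_0$, any profile $Y$ and all large $T$, the flow

$$X(t)=X_0\big(T+Y(t-T)\big)\tag{25}$$

is a completion of $B_0$, with

$$t_0(x_*)=T+Y(-\infty),\qquad R(X(t))=B_0(X(t))\,\big[Y'(t-T)-1\big].\tag{26}$$

*Proof.* For large $T$, the values of $T+Y$ lie in a half-strip where Eq. (6) holds and where $X_0$ is positive on the real axis. There $\operatorname{Re}X_0'>0$, so $X_0$ preserves the sign of the imaginary part. Hence $X$ is causal. Eq. (26) follows from $t_0(X)=T+Y(t-T)$ and its derivative. The same identity gives $t_0(X(t))=t+o(1)$, so $R$ is flat and $\Lambda$ is normalized as in Eq. (8). ∎

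*Proposition 3.* Let $B_0$ be any perturbative input.

(i) For every $q\in(0,1]$ and all large $x_*$, there is a completion with fixed point $x_*$ that solves

$$\frac{dx}{dt}=B_0(x)\,\frac{\ln(1+r)}r,\qquad\frac{dr}{dt}=-qr\tag{27}$$

at all energies. These completions satisfy the hypotheses of Proposition 2. For large $x$, their nonperturbative part is the convergent transseries

$$R(x)=B_0(x)\sum_{n\ge1}\phi_n\,C^ne^{-nq\,t_0(x)},\qquad C=e^{1+q\,t_0(x_*)}.\tag{28}$$

The numbers $\phi_n$ do not depend on $B_0$ or $q$, and $\phi_1=-1/2$.

(ii) For every $\epsilon\in(0,1)$ and all large $x_*$, there is a completion with fixed point $x_*$ and

$$\kappa=\frac{4e^{-\gamma_E}}{\sqrt{1+\epsilon}}\;e^{-t_0(x_*)/2}.\tag{29}$$

*Proof of (i).* Take

$$Y(t)=\frac1q\int_0^1\ln(e^{qt}+v)\,dv.\tag{30}$$

For $q\le1$, the map $t\mapsto e^{qt}$ sends the strip into the cut plane and its upper half into the upper half-plane. Hence $Y$ is holomorphic, and $0\le\operatorname{Im}Y\le\pi/q$ in the upper half of the strip. Since $\int_0^1\ln|v-v_0|\,dv\ge-1-\ln2$ for every real $v_0$, we also have $\operatorname{Re}Y\ge-(1+\ln2)/q$. Thus $Y$ is a profile, with $Y(-\infty)=-1/q$.

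Put $r=e^{-q(t-T)}$. Then $Y'(t-T)=\ln(1+r)/r$, and Lemma 2 gives Eq. (27). As $T\to\infty$, the value of $x$ at $r=r_*>0$ tends to infinity, as Proposition 2 requires.

With $C=e^{qT}$, evaluating the integral (30) gives

$$Ce^{-qt_0(x)}=e\,r\,(1+r)^{-1-1/r}=r+\mathcal O(r^2).\tag{31}$$

This relation has a holomorphic inverse near $r=0$. Substituting it into $\ln(1+r)/r-1$ gives Eq. (28). ∎

*Proof of (ii).* The flow (11) is not a profile, because it has poles on the timelike axis. We smooth them out. Let

$$W(z)=\ln z+2\,\frac{K_0(\sqrt z)}{I_0(\sqrt z)},\qquad\zeta=e^{t/2},\qquad p=1+\frac\epsilon{1+\zeta},\qquad\eta=\zeta\sqrt p,$$

and define

$$Y(t)=W(\eta^2)-\ln p=t+2\,\frac{K_0(\eta)}{I_0(\eta)}.\tag{32}$$

If $\arg\zeta=\theta\in(0,\pi/2]$, then $-\theta<\arg p<0$, and so $\theta/2<\arg\eta<\theta$. By App. B, $W$ preserves the upper half-plane. Both $W(\eta^2)$ and $-\ln p$ therefore have non-negative imaginary part.

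For $|\zeta|\le1$ we have $|\eta|<\sqrt2$, which is below the first zero of $J_0$. So $Y$ is bounded there.

For $|\zeta|\ge1$ and $\operatorname{Re}\zeta\ge0$, the function $\operatorname{Re}\eta$ is continuous and positive, and $\eta=\zeta+\epsilon/2+\mathcal O(1/\zeta)$. Hence $\operatorname{Re}\eta\ge\delta$ for some $\delta>0$, and $Y-t$ is bounded by App. B.

It follows that $Y$ is a profile, with

$$Y(-\infty)=\ln\frac4{1+\epsilon}-2\gamma_E,\qquad Y'-1=-\frac{d\ln\eta}{d\ln\zeta}\,\frac1{I_0(\eta)^2}=-e^{-2\zeta+\mathcal O(\ln\zeta)}$$

as $\zeta\to+\infty$. Eq. (26) gives $\kappa=2e^{-T/2}$, and eliminating $T$ in favor of $x_*$ gives Eq. (29). ∎

For QED with one fermion, $\beta_1=2/(3\pi)$ and $\beta_2=1/(2\pi^2)$. Thus $x=3\pi/\alpha$ and $c=9/4$. With $q=1$, Eq. (28) reads

$$\beta(\alpha)=\beta_{\rm pert}(\alpha)\left[1-\frac C2\left(\frac{3\pi}\alpha\right)^{9/4}e^{-3\pi/\alpha}\big(1+\mathcal O(\alpha)\big)+\dots\right],\tag{33}$$

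where $\beta_{\rm pert}$ may be taken at any loop order. The full beta function is $\beta_{\rm pert}\ln(1+r)/r$, with $r$ given by Eq. (31). It has an ultraviolet fixed point, and the photon propagator has a positive spectral measure.

In the other direction, fix $K>4e^{-\gamma_E}$. Proposition 1 says that every completion of QED with sufficiently small $\alpha_c$ satisfies

$$|\beta(\alpha)-\beta_{\rm pert}(\alpha)|\ge\exp\left[-K\left(\frac\alpha{\alpha_c}\right)^{9/8}e^{\frac{3\pi}2\left(\frac1\alpha-\frac1{\alpha_c}\right)}\right]\tag{34}$$

along a sequence $\alpha\to0$. By Proposition 3(ii), this statement is false for any $K<4e^{-\gamma_E}$.

We close the section with three remarks.

(a) Eq. (27) is equivalent to the non-linear ODE

$$r'(x)=-\frac{q\,r^2}{B_0(x)\ln(1+r)}=-qr+qc\,\frac rx-\frac q2r^2+\dots\tag{35}$$

For this family, $k_1=qc$ is fixed by the first two coefficients of the beta function, and $C$ is fixed by $\alpha_c$. The value of $k_1$ is the usual one for a pure power of $Q^2/\Lambda^2$ [11]. We do not claim that causality alone forces it.

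(b) Take $q=1$ and let $B_0$ be a polynomial in $1/x$. Then Eq. (35) has the form used in Ref. [5], including the non-linearity, and the flow has no Landau pole. Yet the perturbative series terminates, and every sector of Eq. (28) is $x^{nc}e^{-nx}$ times a convergent series. The Borel transforms of all these series are entire. The infinite sequence of singularities in Proposition 2 of Ref. [5] therefore needs a further input, in particular a non-zero Stokes constant. This agrees with Refs. [10–12], and it does not affect the diagrammatic evidence for renormalons.

(c) If the perturbative series does have renormalons, or instantons, one may take its real Borel sum as $B_0$, provided that it satisfies Definition 2. Propositions 1 and 3 then apply unchanged, since neither uses the position or the type of the Borel singularities.

## 5 Discussion and Summary

**Scope of the results.** Our statements concern the two-point function. The bounds are necessary conditions for any massless theory whose invariant charge has the spectral representation (4). The constructions show that no better constants follow from that representation and the renormalization group. They do not construct higher Green functions, so they do not prove that QED has a continuum limit. Beyond one loop, Eq. (10) is shown to be sharp only as $\alpha_c\to0$. Proposition 2 concerns one nonperturbative variable and an unbounded transseries constant. It makes no claim about isolated solutions or about several variables.

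**Summary.** The necessity of a nonperturbative completion, argued at leading order in Ref. [5], becomes a quantitative theorem at any loop order once spectral positivity is imposed. The smallest completions are doubly exponential in $1/\alpha$, with optimal constant $4e^{-\gamma_E}$. At one loop, the unique optimum is the hard-wall correlator.

A completion governed by a single first-order equation, and able to set in at arbitrarily weak coupling, must be much larger. Its first exponent lies at or before the first renormalon. It lies exactly there if and only if the leading absorptive part stays perturbative. Both kinds of completion exist for every perturbative input, with a positive spectral measure and a fixed point.

## Appendix A: Details on the perturbative flow

Since $1/B_0=1-c/x+\mathcal O(x^{-2})$, there is a unique primitive $t_0$ with the asymptotics (5) in the sector.

Fix $H>0$. For large real $x$, the disc of radius $4H$ about $x$ lies in the sector, and $|t_0'-1|\le1/3$ on it. Thus $t_0$ is injective on this disc. By Rouché's theorem, its image contains the disc of radius $2H$ about $t_0(x)$.

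The local inverses agree on the real axis. They therefore define one holomorphic function $X_0$ on a half-strip of half-width $H$, with $|X_0'-1|\le1/2$. Cauchy's estimate in a smaller sector gives $B_0'=\mathcal O(x^{-2})$. Hence $X_0''=B_0'(X_0)B_0(X_0)=\mathcal O(|t|^{-2})$, which completes Eq. (6).

## Appendix B: Details on Bessel functions

**Proving Eq. (16).** The integral

$$\mathcal M(y)=\frac1{\pi i}\int_{1-i\infty}^{1+i\infty}I_0(w)^2\,w^{2y-1}dw$$

is holomorphic for $\operatorname{Re}y<1/2$. For $0<y<1/2$, the contour can be moved to the imaginary axis. The Weber–Schafheitlin integral (Ref. [23], §10.22) then gives

$$\mathcal M(y)=\frac{2\sin\pi y}\pi\int_0^\infty J_0(k)^2k^{2y-1}dk=\frac{2\sin\pi y}\pi\cdot\frac{4^y\,\Gamma(y)\Gamma(1-2y)}{2\,\Gamma(1-y)^3}=\frac{4^y\,\Gamma(1-2y)}{\Gamma(1-y)^4}.$$

Therefore $\mathcal M(0)=1$ and $\mathcal M'(0)=\ln4-2\gamma_E$. These two values are equivalent to Eq. (16).

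**The function $W$.** The combination $K_0(w)+(\ln(w/2)+\gamma_E)I_0(w)$ is even, entire and zero at $w=0$. Hence $W(z)$ is meromorphic, with $W(0)=\ln4-2\gamma_E$. Its poles lie at $z=-k^2$, where $J_0(k)=0$. The Wronskian relation gives

$$w\,\frac d{dw}\frac{K_0(w)}{I_0(w)}=-\frac1{I_0(w)^2}.$$

Thus $zW'(z)=1-I_0(\sqrt z)^{-2}$, which is positive for $z>0$.

To see that $W$ preserves the upper half-plane, put $z=\zeta^2$ and

$$\varphi(\rho)=K_0(\zeta\rho)-\frac{K_0(\zeta)}{I_0(\zeta)}\,I_0(\zeta\rho).$$

This function satisfies $(\rho\varphi')'=z\rho\varphi$ and $\varphi(1)=0$. As $\rho\to0$, up to terms $\mathcal O(\rho^2\ln\rho)$,

$$\varphi=-\ln(\rho\,e^{\gamma_E}/2)-W(z)/2,\qquad\rho\varphi'=-1.$$

Integrating $(\rho\varphi'\bar\varphi)'=z\rho|\varphi|^2+\rho|\varphi'|^2$ and taking imaginary parts yields

$$\operatorname{Im}W(z)=2\operatorname{Im}z\int_0^1\rho\,|\varphi|^2d\rho .$$

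The flow (11) equals $W(a^2e^t)-2\ln a$. It is therefore causal, with fixed point $\ln4-2\gamma_E-2\ln a=x_*$.

**A bound on the ratio.** For large $|w|$ with $0\le\pm\arg w\le\pi/2$, the standard expansions (Ref. [23], §10.40) give

$$\frac{K_0(w)}{I_0(w)}=\frac{\pi\,(1+o(1))}{e^{2w}(1+o(1))\pm i\,(1+o(1))}.$$

Since $I_0$ has only imaginary zeros, the ratio is bounded on every half-plane $\operatorname{Re}w\ge\delta>0$.
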